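\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{definition}[lemma]{Definition}
\numberwithin{equation}{section}

\newcommand{\K}{\mathcal K}
\newcommand{\N}{\mathcal N}
\newcommand{\C}{\mathcal C}
\newcommand{\E}{\mathbb E^3}
\newcommand{\Sp}{\mathbb S^3}
\newcommand{\Hy}{\mathbb H^3}
\newcommand{\case}[1]{\medskip\noindent{\bf #1}\par\nopagebreak\medskip}

\title{Regular Polygonal Complexes\\ in Spherical and Hyperbolic Space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Pellicer and Schulte showed that euclidean $3$-space contains exactly $25$ regular polygonal complexes other than polyhedra. We extend their classification to the other two spaces of constant curvature. In the $3$-sphere, or equivalently among the finite complexes in $\mathbb E^4$, there are exactly $196$ sporadic examples and one infinite family. In hyperbolic $3$-space we enumerate all regular complexes, other than polyhedra, that have an orientation reversing symmetry. These include all those with face mirrors, with finite faces, or with mirror vector $(1,2)$. Both results rest on a description of the complexes with a given edge graph that does not depend on the curvature. It also yields a short proof of the euclidean count.
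\end{abstract}

\section{Introduction}

Regular figures in spherical and hyperbolic space have been studied since the nineteenth century. The convex and starry regular $4$-polytopes of Schl\"afli and Hess can be regarded as honeycombs of the $3$-sphere $\Sp$ (see \cite{cox}), and the regular honeycombs of hyperbolic space $\Hy$ are their natural companions.

Gr\"unbaum \cite{gr} proposed to treat a polyhedron as a graph with a distinguished family of polygons. He and Dress \cite{dress} found the $48$ regular polyhedra of this kind in $\E$. Pellicer and Schulte then allowed any fixed number $r\geq2$ of faces at an edge. In \cite{ps1} they classified the regular \emph{polygonal complexes} in $\E$ with face mirrors or with mirror vector $(1,2)$, and in \cite{ps2} they proved that there are $25$ regular complexes with $r\geq3$ altogether. Schulte identified their edge graphs \cite{nets} and dealt with higher ranks \cite{ranks}. Outside $\E$, the enumerations known to us concern polyhedra and polytopes. They cover projective space \cite{abm}, the $3$-torus \cite{mon}, and McMullen's four-dimensional regular polyhedra and polytopes of full rank \cite{full,four}. The lack of similar results for complexes is pointed out in \cite[\S9]{ps3}.

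Here we study the regular complexes with $r\geq3$ in $\Sp$, $\E$ and $\Hy$ together. For $\Sp$ the answer is complete (Theorem~\ref{sphere}). There are $196$ sporadic complexes, and for each $q\geq3$ there are $\varphi(q)$ further complexes with edge graph $K_{q,q}$, where $\varphi$ is Euler's function. Together with \cite{four}, this determines all finite regular polygonal complexes in $\mathbb E^4$. For $\Hy$ we list all complexes with an orientation reversing symmetry (Theorem~\ref{hyper}), and in particular both classes treated in \cite{ps1}. The remaining hyperbolic complexes have helical faces of a single handedness. We reduce their enumeration to a discreteness problem for Kleinian groups, which we do not solve.

Our method is to classify the edge graphs first and insert the faces afterwards. The recovery of a complex from its group is taken from \cite{ps1}, and the emphasis on edge graphs was suggested by \cite{nets} and by the regular nets of crystal chemistry \cite{doy}. Quaternions are used much as in \cite{cs,four}. In $\Hy$ we test discreteness on triangular sections by means of a theorem of Knapp \cite{knapp}, as Klimenko and Kopteva \cite{kk} do for other groups.

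Sections~\ref{defs} and \ref{graphs} introduce complexes and the invariants of their edge graphs. In Section~\ref{faces} we find all regular complexes with a given edge graph. Section~\ref{refl} attaches a reflection group to most edge graphs and recovers the euclidean count. The spherical and hyperbolic enumerations are carried out in Sections~\ref{sph} and \ref{hyp}.

\section{Polygonal complexes}\label{defs}

Let $X$ be $\Sp$, $\E$ or $\Hy$, with a fixed orientation. An isometry is \emph{proper} if it preserves the orientation. A \emph{segment} is the shortest path between two distinct, non-antipodal points. A \emph{polygon} is a cycle or a two-way infinite path, with distinct points as vertices and segments as edges, such that a compact set meets only finitely many edges. The following definition is that of \cite{ps1}, with $X$ in place of $\E$.

\begin{definition}
A \emph{polygonal complex} $\K$ in $X$ is a connected graph, with points as vertices and segments as edges, together with a set of polygons in this graph, its \emph{faces}, such that
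\begin{itemize}
\item[a)] each vertex-figure is connected, where the vertex-figure at $v$ joins two neighbors of $v$ whenever they are adjacent to $v$ in a common face;
\item[b)] all edges lie in the same number $r\geq2$ of faces;
\item[c)] a compact set meets only finitely many faces.
\end{itemize}
It is \emph{regular} if the group $G$ of isometries of $X$ preserving it is transitive on the flags, that is, on the incident triples of a vertex, an edge and a face.
\end{definition}

Edges are allowed to cross. A \emph{face mirror} is a plane that contains a face and is the mirror of a reflection in $G$. \emph{From now on, all complexes are regular and have $r\geq3$.}

The vertices of a finite regular complex in $\mathbb E^4$ lie on a sphere about their centroid. The edges are not diameters, since they have equal length and the graph is connected. Radial projection therefore matches the similarity classes of finite regular complexes in $\mathbb E^4$ with the congruence classes of regular complexes in $\Sp$.

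For a segment $vw$, let $E$ be the reflection in its perpendicular bisector, and let $S_\omega$ be the right-handed rotation through $\omega$ about the line directed from $v$ to $w$. The isometries that interchange $v$ and $w$ are the improper maps $ES_\omega$ and the half-turns about the lines bisecting $vw$ perpendicularly.

A \emph{corner} is a directed path $(x,v,w)$ with $x\neq w$. It is an \emph{$\alpha$-corner} if its angle at $v$ is $\alpha$. Suppose that a path $(x,v,w,y)$ has three equal edges and two equal angles in $(0,\pi)$. Then $y=ES_\omega(x)$ for a unique $\omega$ modulo $2\pi$, the \emph{torsion} of the path. The torsion is unchanged by reversing the path and by proper isometries, and it changes sign under improper isometries. A longer path with equal edges and equal angles is determined by one corner and the sequence of its torsions.

\begin{lemma}\label{basic}
A regular complex has valency at least $3$ and does not lie in a plane. The corners of its faces have a common angle $\alpha\in(0,\pi)$. The torsions along a face are $\ldots,\omega,\varepsilon\omega,\omega,\varepsilon\omega,\ldots$, where $\varepsilon=1$ if a proper symmetry of the face reverses a corner, and $\varepsilon=-1$ if an improper one does.
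\end{lemma}

\begin{proof}
If the valency were $2$, there would be only one face. If $\alpha=\pi$, connectedness of the vertex-figures would force valency $2$. A symmetry of the face reversing a corner interchanges the two paths of length three that contain this corner, which gives the statement on torsions. In a plane, all faces would have the same torsion $0$ or $\pi$, and a directed edge would extend to only two $\alpha$-corners. This would give $r\leq2$.
\end{proof}

The faces are planar if $\omega\in\{0,\pi\}$. Otherwise we call them \emph{helical} if $\varepsilon=1$ and \emph{skew} if $\varepsilon=-1$. In $\Sp$, helical faces are finite as well.

\section{The edge graph}\label{graphs}

By a \emph{net} we mean a connected graph $\N$ of segments in $X$ with the following properties. It has valency at least $3$, it does not lie in a plane, and a compact set meets only finitely many edges. Moreover, its symmetry group $H$ is transitive on the directed edges, with stabilizers of order at least $3$. By Lemma~\ref{basic}, the edge graph of a regular complex is a net, and $G\leq H$.

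Fix an edge $vw$, of length $\ell$ and with unit tangent vector $u$ at $v$. The group $H$ is discrete. By connectedness it is generated by the stabilizer $H_v$ and any element reversing $vw$, and the same holds for $G$. The \emph{star} $U$ at $v$ is the set of unit tangent vectors of the edges at $v$. Let $W$ be the full symmetry group of $U$ in $O(3)$, viewed as a group of isometries fixing $v$.

As usual, $[p,q]$ is the reflection group of $\{p,q\}$, a superscript $+$ denotes the proper subgroup, and $[3,3]^*=[3,3]^+\times\{\pm I\}$.

\begin{lemma}\label{stars}
Let $U$ be the orbit of a unit vector $u$ under a finite group $V\leq O(3)$, with $|U|\geq3$ and $|V_u|\geq3$. Then $U$ is the vertex set of a figure in Table~\ref{t1}, and $V$ is $W$ or one of the subgroups of index $2$ listed there.
\end{lemma}

\begin{proof}
Suppose that $V$ preserves a line. Then $u$ is not on this line, as $|U|\geq 3$. It is perpendicular to the line, since otherwise $V_u$ would fix a plane pointwise. Hence $V_u$ is generated by two commuting plane reflections, $U$ is a regular $q$-gon, and $V=[2,q]$. If $V$ preserves no line, it is one of the seven polyhedral groups and $u$ lies on a rotation axis. The remaining rows list the axes with $|V_u|\geq3$.
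\end{proof}

\begin{table}[ht]
\centering\small
\begin{tabular}{llllll}
star & $W$ & $(a,b,m)$ & $V\neq W$ & mirror angles & free angles\\ \hline
$q$-gon & $[2,q]$ & $(q,2,2)$ & & $360d/q$ & \\
tetrahedron & $[3,3]$ & $(3,2,3)$ & $W^+$ & $109.5$ & \\
octahedron & $[3,4]$ & $(3,2,4)$ & $W^+,[3,3],[3,3]^*$ & $90$ & \\
cube & $[3,4]$ & $(4,2,3)$ & $W^+,[3,3]^*$ & $70.5$ & \\
icosahedron & $[3,5]$ & $(3,2,5)$ & $W^+$ & $63.4,\ 116.6$ & \\
dodecahedron & $[3,5]$ & $(5,2,3)$ & $W^+$ & $41.8,\ 138.2$ & $70.5,\ 109.5$\\
cuboctahedron & $[3,4]$ & $(3,4,2)$ & & & $60,\ 120$\\
icosidodecahedron & $[3,5]$ & $(3,5,2)$ & & & $36,\ 60,\ 72,$\\
 & & & & & $108,\ 120,\ 144$
\end{tabular}
\caption{The stars. Angles are in degrees and rounded; $0<d<q/2$ and $\gcd(d,q)=1$.}\label{t1}
\end{table}

The group $W$ is generated by the reflections $T_1,T_2,T_3$ in the walls of a chamber, where $T_2$ and $T_3$ fix $u$. The entries $a,b,m$ are the orders of $T_1T_2$, $T_1T_3$ and $T_2T_3$. Thus $W_u$ is dihedral of order $2m$.

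Call two vectors of $U$ \emph{partners} if they make a given angle $\alpha$, and call $\alpha$ \emph{admissible} if the graph of partners is connected. The last two columns of Table~\ref{t1} list the admissible angles. This is clear for the first four stars. For the other four, a proper subgroup of $W$ containing $W_u$ moves $u$ only to $\pm u$ or to vectors perpendicular to $u$. Hence every angle between vectors of $U$ other than $90^\circ$ and $180^\circ$ is admissible. The angle $90^\circ$ gives three disjoint squares or five disjoint octahedra.

By inspection, $W$ is transitive on the ordered pairs of partners for each admissible angle. For a \emph{mirror angle}, $u$ has $m$ partners, permuted cyclically by $S_{2\pi/m}$, and the reflection in the plane of a pair lies in $W$. For a \emph{free angle}, $u$ has $2m$ partners and an ordered pair has trivial stabilizer.

\begin{lemma}\label{corners}
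The angle $\alpha$ of a regular complex is admissible, and $G$ is transitive on all $\alpha$-corners of the edge graph. If $\alpha$ is free, then $G_v=W$. If $U$ is an octahedron, then $G_v\neq[3,3]^*$.
\end{lemma}

\begin{proof}
The angle is admissible because the vertex-figure is connected. Some element of $G_v$ interchanges two partners. This excludes $[3,3]^*$ for the octahedron, since that group permutes the three axes cyclically. For every other group in Table~\ref{t1} and every mirror angle, $V_u$ is transitive on the partners of $u$.

If $\alpha$ is free and $G_v\neq W$, then $U$ is a dodecahedron and $G_v=[3,5]^+$. No half-turn of this group moves $u$ through $70.5^\circ$. For the angle $109.5^\circ$, an orbit of pairs forms five disjoint tetrahedra and is not connected. Hence $G_v=W$.
\end{proof}

Take a symmetry of $\N$ reversing $vw$ and, if it is proper, precede it by $T_2$. We obtain a map $ES_\theta$ that carries the star at $v$ to the star at $w$. The angle $\theta$ is unique modulo $2\pi/m$, and we call it the \emph{twist} of the edge. Like torsion, it does not depend on the direction of the edge, is preserved by proper isometries, and changes sign under improper ones. Exactly $2m$ isometries reverse $vw$ and carry the first star to the second. They are the maps $ES_\omega$ with $\omega\equiv\theta\pmod{2\pi/m}$, and $m$ half-turns.

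We call $\N$ \emph{eclipsed} if $\theta\equiv0$, \emph{staggered} if $\theta\equiv\pi/m$, and \emph{achiral} in either case. Eclipsed nets with polygonal stars do not occur, as they would lie in a plane. If $\N$ is not achiral, then $\theta\not\equiv-\theta$, so no improper symmetry stabilizes an edge. Table~\ref{t1} leaves two possibilities. Either $U$ is a Platonic solid and $H_v=W^+$, in which case $H$ is proper and we call $\N$ \emph{chiral}; or $U$ is a cube and $H_v=[3,3]^*$, in which case we call $\N$ \emph{alternating}.

\begin{lemma}\label{rigid}
If $\N$ is achiral, then $H_v=W$. For every net, $H$ contains the $m$ half-turns above. A net is determined up to congruence by its type, its star, $\ell$ and $\pm\theta$.
\end{lemma}

\begin{proof}
In an achiral net all edges have the same twist $\theta\equiv-\theta$. So the star at a vertex determines the stars at its neighbors, by a rule that is invariant under all isometries. Induction on the distance from $v$ shows that every element of $W$ preserves $\N$.

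For each type, $H$ now contains $S_{2\pi/m}$ and a proper element reversing $vw$, and hence all $m$ half-turns. If $R$ is one of them, then $\N$ is the orbit of $vw$ under $\langle H_v,R\rangle$, and this group is determined by the given data.
\end{proof}

Conversely, take $U$ and $V$ from Table~\ref{t1} and a half-turn $R$ reversing $vw$. If $\langle V,R\rangle$ is discrete and its stabilizer of $v$ is $V$, then the images of $vw$ form a net with star $U$, unless they lie in a plane. We use this criterion to prove that nets exist.

For a staggered net we always take for $R$ the product of $E$ and the reflection in the plane that bisects the angle of the chamber between the mirrors of $T_2$ and $T_3$. Then $RT_2R=T_3$.

\section{Complexes with a given edge graph}\label{faces}

Fix a net $\N$, an admissible angle $\alpha$, and a base $\alpha$-corner $(x,v,w)$. We determine, up to congruence, the regular complexes with edge graph $\N$ and angle $\alpha$. By Lemma~\ref{corners}, free angles need only be considered for achiral nets.

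For an achiral net, let $e$ be the number of $\omega\in\{0,\pi\}$ with $\omega\equiv\theta\pmod{2\pi/m}$. If $m$ is odd, then $e=1$. If $m$ is even, then $e=2$ for eclipsed nets and $e=0$ for staggered nets.

\begin{lemma}\label{simple}
If $\N$ is achiral and $\alpha$ is free, there are exactly $m+e$ complexes, all with $r=2m$. If $\N$ is chiral or alternating and $\alpha$ is a mirror angle, there are exactly $m$ complexes, all with $r=m$. In both cases $G=H$.
\end{lemma}

\begin{proof}
Here $H$ is simply transitive on the $\alpha$-corners, so $G=H$ by Lemma~\ref{corners}. Let $R_1\in H$ reverse the base corner. A face $F$ through this corner is invariant under $R_1$ and under an element $R_0\in H$ reversing $vw$. Since $R_0^2$ fixes the base corner, $R_0$ is an involution. The face $F$ is the orbit of $vw$ under $\langle R_0,R_1\rangle$.

Conversely, let $R_0\in H$ be any involution reversing $vw$. The points $(R_0R_1)^i(v)$ form an orbit of a cyclic group and include $x,v,w$ in succession, so they are the vertices of a polygon $F$ in $\N$. The group $\langle R_0,R_1\rangle$ is transitive on the corners of $F$. Hence each $\alpha$-corner lies in exactly one image of $F$ under $H$. These images are the faces of a regular complex, in which $r$ is the number of partners of $u$.

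Different choices of $R_0$ give different points $R_0(x)$, and so different complexes. No two are congruent, since a congruence would lie in $H$. Finally, the involutions in question are the $m$ half-turns and, for an achiral net, the $e$ maps $ES_\omega\in H$ with $\omega\in\{0,\pi\}$.
\end{proof}

For a mirror angle, the paths $(x,v,w,y)$ in $\N$ with both angles $\alpha$ have as their torsions exactly the $m$ angles $\omega\equiv\theta\pmod{2\pi/m}$. If $\N$ is achiral, those other than $0$ and $\pi$ fall into $(m-e)/2$ pairs $\pm\omega$. Put $V_0=[3,3]$ if the star is an octahedron, and $V_0=[3,3]^*$ if it is a cube.

\begin{lemma}\label{mirror}
Let $\N$ be achiral and let $\alpha$ be a mirror angle. Then the complexes are as follows.
\begin{itemize}
\item[a)] There are $e$ complexes with planar faces. They have face mirrors and $r=m$.
\item[b)] Each pair $\pm\omega$ gives one complex with skew faces and one with helical faces, with $r=2m$.
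\item[c)] If $m\geq3$, each pair $\pm\omega$ gives one complex with helical faces, $r=m$ and $G=H^+$.
\item[d)] There is at most one further complex, the \emph{extra complex}, with skew faces and $r=m$. It exists if and only if $U$ is a cube, or $U$ is an octahedron and $\N$ is eclipsed, and in addition some subgroup of index $2$ in $H$ meets $W$ in $V_0$ and contains the half-turn reversing a non-planar path $(x,v,w,y)$ as above.
\end{itemize}
In (a) and (b) we have $G=H$.
\end{lemma}

\begin{proof}
Fix $\omega\equiv\theta$ and $\varepsilon=\pm1$. Let $\mathcal F$ be the family of all two-way infinite walks in $\N$ with angles $\alpha$ and torsions $\pm(\ldots,\omega,\varepsilon\omega,\omega,\ldots)$. Each $\alpha$-corner extends to one such walk if $\omega\in\{0,\pi\}$, and to two otherwise.

Given two $\alpha$-corners, $H$ contains both the proper and the improper isometry that carry the first to the second. So $H$ is transitive on the walks of $\mathcal F$ with a marked corner. In particular, each walk is shifted along itself by an element of $H$, and therefore traces a polygon. Thus $\mathcal F$ is the face set of a regular complex with group $H$. This gives (a) and (b). In (a) we have $m\geq3$, because polygonal stars have $e=0$.

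By Lemma~\ref{basic}, the faces of any other complex form a proper subset of some $\mathcal F$. By Lemma~\ref{corners}, they are then non-planar, and each $\alpha$-corner lies in exactly one of them. Hence $r=m\geq3$. The reflection in the plane of the base corner interchanges the two members of $\mathcal F$ through it, so it is not in $G$. Therefore $G_v$ is $W^+$ or $V_0$. In the first case a half-turn reverses the base corner and the faces are helical. In the second case a plane reflection does, and the faces are skew.

The element $R_0\in G$ reversing $vw$ in the base face preserves a torsion $\omega\neq-\omega$, so it is a half-turn. As $G=\langle G_v,R_0\rangle$, the complex is determined by $G_v$ and the base face. The reflection in the plane of the base corner normalizes $G_v$, so the two possible base faces give congruent complexes. Also, $G$ has index $2$ in $H$. If $U$ is an octahedron and $G_v=V_0$, then $G$ contains $T_2$ but not $T_3$. These reflections are then not conjugate in $H$, so $\N$ is not staggered. In the cases left for $V_0$ there is only one pair $\pm\omega$.

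Conversely, $H^+$ and any subgroup as in (d) are simply transitive on the $\alpha$-corners and contain $R_0$. The construction in the proof of Lemma~\ref{simple}, applied to such a group, produces the required complex.
\end{proof}

The reflection in a face mirror fixes a corner. Hence the complexes in Lemma~\ref{mirror}(a) are the only ones with face mirrors. Summing over the admissible angles, we arrive at the following result.

\begin{theorem}\label{count}
Let $\N$ be a net in $\Sp$, $\E$ or $\Hy$. The regular complexes with $r\geq3$ and edge graph $\N$ are those of Lemmas~\ref{simple} and \ref{mirror}. Their number, up to congruence, is given in Table~\ref{t2}.
\end{theorem}

\begin{table}[ht]
\centering\small
\begin{tabular}{lcccc}
star & eclipsed & staggered & chiral & alternating\\ \hline
$q$-gon & -- & $\varphi(q)$ & -- & --\\
tetrahedron & 4 & 4 & 3 & --\\
octahedron & $5^\dagger$ & 6 & 4 & --\\
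cube & $4^\dagger$ & $4^\dagger$ & 3 & 3\\
icosahedron & 14 & 14 & 10 & --\\
dodecahedron & 16 & 16 & 6 & --\\
cuboctahedron & 8 & 4 & -- & --\\
icosidodecahedron & 24 & 12 & -- & --
\end{tabular}
\caption{The number of complexes on a net. At $\dagger$, add $1$ if the extra complex exists.}\label{t2}
\end{table}

\section{Reflection groups}\label{refl}

Consider the data of an achiral net. Put $T_0=E$ in the eclipsed case and $T_0=RT_1R$ in the staggered case, and let $\Gamma=\langle T_0,T_1,T_2,T_3\rangle$. If the net exists, its group is $\Gamma$ or $\Gamma\langle R\rangle$, respectively.

We work in the standard linear model of $X$. Let $n_i$ be the unit normal of the mirror of $T_i$ that points away from the points of the chamber of $W$ close to $v$. In $\Sp$ and $\Hy$, these four vectors form a basis. Put $A=\cos\frac\pi a$, $B=\cos\frac\pi b$, $M=\cos\frac\pi m$ and $c=-\langle n_0,n_1\rangle$. Then
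\[
\langle n_1,n_2\rangle=-A,\qquad \langle n_1,n_3\rangle=-B,\qquad \langle n_2,n_3\rangle=-M.
\]
In the eclipsed case, $n_0$ is orthogonal to $n_2$ and $n_3$. In the staggered case, $R$ interchanges $n_0$ with $n_1$ and $n_2$ with $n_3$, so $\langle n_0,n_2\rangle=-B$ and $\langle n_0,n_3\rangle=-A$.

Write $n_1=-hu+n'$, with $h>0$ and $n'$ in the span of $n_2,n_3$. Solving for $n'$ gives $h^2=1-(A^2+B^2+2ABM)/(1-M^2)$. Let $C$ denote $\cos$, the constant $1$, or $\cosh$, according as $X$ is $\Sp$, $\E$ or $\Hy$. The unit tangents of a directed line at two points a distance $t$ apart have inner product $C(t)$. Hence
\begin{equation}\label{cformula}
c=h\,C(\ell/2)\quad\text{(eclipsed)},\qquad
c=h^2C(\ell)-\frac{2AB+M(A^2+B^2)}{1-M^2}\quad\text{(staggered)}.
\end{equation}
In $\Sp$ and $\Hy$, therefore, $c$ determines $\ell$. Define
\[
\C=\{\cos(\pi/p)\mid p=2,3,4,\ldots\}\cup[1,\infty),
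\]
and set $p=\infty$ for the values in $[1,\infty)$. Let $\tau=(1+\sqrt5)/2$. We need two classical facts (see \cite{cox,vin}).

\begin{itemize}
\item[(P)] Suppose that finitely many half-spaces have a common interior point, and that their outer unit normals satisfy $-\langle n,n'\rangle\in\C$ in pairs. Then the reflections in their boundaries generate a discrete group, with the Coxeter presentation given by the dihedral angles. The intersection of the half-spaces meets each orbit exactly once, and the stabilizer of any of its points is generated by the reflections in the walls through that point. Conversely, the walls of a chamber of a discrete reflection group satisfy the hypothesis.
\item[(F)] The finite irreducible reflection groups of rank $3$ are $[3,3]$, $[3,4]$ and $[3,5]$. In these groups, the cosine of the angle between two mirrors is $0$, $\pm\frac12$, $\pm\frac1{\sqrt2}$, $\pm\frac\tau2$ or $\pm\frac1{2\tau}$. The values with $\sqrt2$ and those with $\tau$ do not occur in the same group.
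\end{itemize}

\begin{lemma}\label{coxeter}
If $c\in\C$, then the net exists. It carries the extra complex precisely when it is eclipsed with octahedral star, staggered with cubical star, or eclipsed with cubical star and $p$ even or infinite.
\end{lemma}

\begin{proof}
By (P), $\Gamma$ is a discrete Coxeter group with $\Gamma_v=W$. In the staggered case, $v$ and $w$ are distinct points of the fundamental polyhedron. So no element of $\Gamma R$ fixes $v$, and the group is $\Gamma\rtimes\langle R\rangle$. Thus the net exists.

For the octahedron and the cube, take the base corner in the mirror of $T_3$. The half-turn $T_0T_2$ in the eclipsed case, and $R$ in the staggered case, does not preserve this mirror. It therefore reverses a non-planar path. Lemma~\ref{mirror}(d) asks for a homomorphism $\chi\colon H\to\{\pm1\}$ that is trivial on this half-turn. Its values on $(T_1,T_2,T_3)$ must be $(1,1,-1)$ for the octahedron and $(1,-1,-1)$ for the cube.

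In the eclipsed case we need $\chi(T_0)=\chi(T_2)$. The only relation that can obstruct this is $(T_0T_1)^p=1$, and it does so exactly for the cube with $p$ odd. For the staggered cube, the choice $\chi(T_0)=\chi(R)=1$ respects all relations.
\end{proof}

\begin{lemma}\label{starry}
If $U$ is a $q$-gon with $q\geq5$ odd, then the staggered net with $c=\cos(2\pi/q)$ exists and has group $[q,3,3]$. It lies in $\Sp$ for $q=5$ and in $\Hy$ for $q\geq7$.
\end{lemma}

\begin{proof}
Here $B=M=0$ and $c=\sin^2(\pi/q)\,C(\ell)$, which determines the space. Put
\[
\nu_0=n_1,\qquad \nu_1=(n_0-n_1)/(2A),\qquad \nu_2=n_2-\nu_1,\qquad \nu_3=n_3-\nu_2 .
\]
These are unit vectors. Consecutive ones have inner products $-A,-\frac12,-\frac12$, and the other pairs are orthogonal. So the corresponding reflections generate the discrete group $[q,3,3]$.

Since $q$ is odd, the reflection with normal $\nu_1$ lies in $\langle T_0,T_1\rangle$. It carries $n_2$ to $\nu_2$, and the reflection with normal $\nu_2$ carries $n_3$ to $\nu_3$. Hence $\Gamma=[q,3,3]$. This group contains $R$, because the $(-1)$-eigenspace of $R$ is spanned by $\nu_1$ and $\nu_3$. By (P), the stabilizer of $v$ is conjugate to a subgroup of $[2,q]$, $[2,3]$, $[3,3]$ or, when $q=5$, $[3,5]$. Only the first has a mirror perpendicular to a $q$-fold axis. Hence the stabilizer is $W$.
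\end{proof}

We can now recover the euclidean count. In $\E$, the group of a regular complex with $r\geq3$ is infinite and irreducible, and so the linear parts of the elements of $H$ lie in $[3,4]$ (see \cite[\S3]{ps1}). The star is therefore a square, tetrahedron, octahedron, cube or cuboctahedron. A net with square star is staggered. In the other cases, the linear part of a half-turn reversing $vw$ takes $u$ to $-u$, and hence $U$ to $-U$; thus $\theta\equiv\pi$. Up to similarity this leaves the five familiar nets {\bf nbo}, {\bf dia}, {\bf pcu}, {\bf bcu} and {\bf fcu} (see \cite{nets}). The third is eclipsed with $c=1/\sqrt2$, and the fourth is staggered with $c=0$, so both carry the extra complex. Table~\ref{t2} gives $2+4+6+5+8=25$ complexes, in agreement with \cite{ps2}.

\section{Complexes in spherical space}\label{sph}

By Theorem~\ref{count}, it remains to find the nets in $\Sp$ and to decide which carry the extra complex. The group $H$ is now finite.

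\subsection{Polygonal stars}

Let $U$ be a $q$-gon. Then $\N$ is staggered and $c=\sin^2(\pi/q)\cos\ell$. For $c=0$, Lemma~\ref{coxeter} gives a net for each $q\geq3$. It is the graph $K_{q,q}$ joining the vertices of two regular $q$-gons on completely orthogonal great circles.

Let $c\neq0$. Then (F) applies to $\langle T_0,T_1,T_2\rangle$. Since $|c|<\sin^2(\pi/q)$, the pair $(q,|c|)$ is one of
\[
(3,\tfrac12),\qquad (3,\tfrac1{\sqrt2}),\qquad (5,\tfrac1{2\tau}),\qquad (3,\tfrac1{2\tau}).
\]
In the last case, the Gram determinant $\frac9{16}-c^2$ of $n_0,\ldots,n_3$ becomes negative under $\sqrt5\mapsto-\sqrt5$. The Galois conjugate of $\Gamma$ would then be a finite irreducible reflection group preserving an indefinite form, which is impossible.

For $c>0$, the first three nets exist by Lemmas~\ref{coxeter} and \ref{starry}. Their groups $[3,3,3]\rtimes\langle R\rangle$, $[3,4,3]\rtimes\langle R\rangle$ and $[5,3,3]$ all contain $-I$. So they contain the half-turn $-R$, which interchanges $v$ with $-w$ and conjugates $T_2$ to $T_3$. The orbit of the segment from $v$ to $-w$ under $\langle W,-R\rangle$ is then a staggered net with parameter $-c$. Thus there are exactly six nets with $c\neq0$.

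\subsection{Polyhedral stars}

Identify $\Sp$ with the unit quaternions, so that $v=1$ and $w=\exp(\ell u)$. A proper isometry has the form $[f,g]\colon x\mapsto fxg^{-1}$. The group $H_v^+$ consists of the maps $[f,f]$ with $f$ in a binary polyhedral group $Q$, which is $2T$, $2O$ or $2I$ (see \cite{cs}). The left components of the elements of $H^+$ form a finite group containing $Q$, and so do the right components.

Let $R=[f,g]\in H$ be a half-turn reversing $vw$. Then $f$ and $g$ are pure unit quaternions with $fg^{-1}=w$, so both are perpendicular to $u$.

The map $[\exp(\xi u),\exp(\eta u)]$ is a screw motion along the line $vw$, with displacement $\xi-\eta$ and angle $\pm(\xi+\eta)$. The translation from $v$ to $w$ is the point reflection in $v$ followed by $ES_\pi$. Hence, if the screw motion carries $v$ to $w$ and $-U$ to the star at $w$, then
\begin{equation}\label{screw}
\ell\equiv\xi-\eta\pmod{2\pi},\qquad \theta\equiv\pi\pm(\xi+\eta)\pmod{2\pi/m}.
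\end{equation}

\case{Case I: $Q=2O$ or $Q=2I$}

These groups are maximal among the finite groups of quaternions, so $f,g,w\in Q$. The neighbors of $1$ form the conjugacy class $D$ of $w$ in $Q$, and $D=D^{-1}$. Both $H_v^+$ and $R$ preserve the Cayley graph of $Q$ with respect to $D$. Hence $\N$ is the component of $1$ in this graph.

Conversely, let $D$ be any non-central class. The component of $1$ is invariant under left multiplication by $\langle D\rangle$, under conjugation by $Q$, and under $x\mapsto x^{-1}$. So it is an achiral net. Applying (\ref{screw}) to left multiplication by $w$ gives $\theta\equiv\pi\pm\ell$. The six non-central classes of $2O$ and the seven of $2I$ therefore give the following thirteen nets, listed by edge length.
\[
\begin{array}{llll}
Q&\text{star}&\text{eclipsed}&\text{staggered}\\ \hline
2O&\text{octahedron}&90^\circ&45^\circ,\ 135^\circ\\
2O&\text{cube}&60^\circ&120^\circ\\
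2O&\text{cuboctahedron}&&90^\circ\\
2I&\text{icosahedron}&36^\circ,\ 108^\circ&72^\circ,\ 144^\circ\\
2I&\text{dodecahedron}&60^\circ&120^\circ\\
2I&\text{icosidodecahedron}&&90^\circ
\end{array}
\]

The eclipsed nets with octahedral and cubical stars both have $c=\frac12$. By Lemma~\ref{coxeter}, the first carries the extra complex and the second does not.

The staggered net with cubical star does not carry it either. Indeed, both nets with cubical star have vertex set $2T$ and group $[3,4,3]$, and the neighbors of $1$ in one are the negatives of those in the other. The half-turns reversing corresponding edges therefore differ by $-I$. Now $-I$ is the square of $[i,1]$, so it lies in every subgroup of index $2$. Moreover, a subgroup containing $V_0$ and one of the three half-turns reversing an edge contains all three. So a subgroup as in Lemma~\ref{mirror}(d) for the staggered net would also serve for the eclipsed net.

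\case{Case II: $Q=2T$}

Now $U$ is a tetrahedron, or $\N$ is alternating. Take $u=(i+j+k)/\sqrt3$. The pure unit quaternions perpendicular to $u$ are $z_\xi=\exp(\xi u)(i-j)/\sqrt2$, and none of them lies in $2T$.

The finite groups properly containing $2T$ are $L_0=2O$ and two binary icosahedral groups $L_1,L_{-1}$. Any two of them meet in $2T$. Conjugation by $z_0$ interchanges $L_1$ with $L_{-1}$, and $z_\xi$ with $z_{-\xi}$. Each $L_s$ contains six equally spaced elements $z_\xi$. One icosahedral group contains $(\tau i-j-\tau^{-1}k)/2$, whose inner product with $(i-k)/\sqrt2\in L_0$ is $\sqrt{5/8}$. Put
\[
\delta=\arccos\sqrt{5/8}=\tfrac12\arccos\tfrac14\approx37.76^\circ .
\]
With suitable labels, $z_\xi\in L_s$ if and only if $\xi\equiv s\delta\pmod{60^\circ}$.

Write $R=[z_\xi,z_\eta]$, where $z_\xi\in L_s$ and $z_\eta\in L_t$. Then $L_s$ and $L_t$ are the left and right groups of $H^+$. The map $R$ is conjugation by $z_0$, which takes $U$ to $-U$, followed by $[\exp(\xi u),\exp(\eta u)]$. So (\ref{screw}) gives
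\begin{equation}\label{st}
\ell\equiv(s-t)\delta\pmod{60^\circ},\qquad \pm\theta\equiv180^\circ+\ell+2t\delta\pmod{120^\circ}.
\end{equation}
In particular, $\pm\theta\equiv(s+t)\delta\pmod{60^\circ}$. Thus $\N$ is achiral exactly when $s+t=0$.

We first rule out $s=t=\pm1$. In that case the image of $H^+$ in $A_5\times A_5$ projects onto both factors and contains the diagonal copy of $A_4$. By Goursat's lemma, it is the graph of an automorphism or the whole product. An automorphism of $A_5$ fixing $A_4$ pointwise is trivial, and this would give $w=\pm1$. If the image is the whole product, then $H^+$ contains all $[f,g]$ with $f,g\in L_s$, because $L_s$ is perfect. This contradicts $Q=2T$.

The group of an alternating net contains $x\mapsto x^{-1}$, which conjugates $[f,g]$ to $[g,f]$. This forces $s=t$, hence $s=t=0$, and the net would be achiral. So there are no alternating nets, and $U$ is a tetrahedron.

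The residues $0,\pm\delta,\pm2\delta$ are distinct modulo $60^\circ$. Hence $\ell$ determines $(s,t)$, up to replacement by $(-t,-s)$. By (\ref{st}), this replacement does not affect $\pm\theta$. So there is at most one net for each $\ell$.

All the remaining possibilities occur. For $s=t=0$ we have $\ell=60^\circ$ or $120^\circ$. The nets are obtained by joining the vertices of the $4$-cube that differ in exactly one, or exactly three, coordinates. For $s\neq t$, the maps $[f,g]$ with $f\in L_s$ and $g\in L_t$ form a finite group. Its stabilizer of $1$ is $[3,3]^+$, since $L_s\cap L_t=2T$. So the net exists for every $\ell\in(0,\pi)$ allowed by (\ref{st}). This gives six achiral nets with $\ell\equiv\pm2\delta$, and six chiral nets with $\ell\equiv\pm\delta$.

\medskip
All stars have now been considered. Table~\ref{t3} collects the nets and the numbers supplied by Theorem~\ref{count} and Lemma~\ref{mirror}(a).

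\begin{table}[ht]
\centering\small
\begin{tabular}{llccc}
star & edge length $\ell$ & nets & complexes & with face mirrors\\ \hline
$q$-gon, each $q\geq3$ & $90^\circ$ & 1 & $\varphi(q)$ & 0\\ \hline
triangle & $\cos\ell=\pm\frac23,\ \pm\frac{2\sqrt2}3$ & 4 & 8 & 0\\
pentagon & $\cos\ell=\pm\frac2{\sqrt5}$ & 2 & 8 & 0\\
tetrahedron, achiral & $0,\pm2\delta\pmod{60^\circ}$ & 8 & 32 & 8\\
tetrahedron, chiral & $\pm\delta\pmod{60^\circ}$ & 6 & 18 & 0\\
octahedron & $45^\circ,90^\circ,135^\circ$ & 3 & 18 & 2\\
cube & $60^\circ,120^\circ$ & 2 & 8 & 2\\
cuboctahedron & $90^\circ$ & 1 & 4 & 0\\
icosahedron & $36^\circ,72^\circ,108^\circ,144^\circ$ & 4 & 56 & 8\\
dodecahedron & $60^\circ,120^\circ$ & 2 & 32 & 4\\
icosidodecahedron & $90^\circ$ & 1 & 12 & 0\\ \hline
sporadic total & & 33 & 196 & 24
\end{tabular}
\caption{The regular polygonal complexes in $\Sp$ with $r\geq3$.}\label{t3}
\end{table}

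\begin{theorem}\label{sphere}
Up to congruence, the regular polygonal complexes in $\Sp$ that are not polyhedra are those of Table~\ref{t3}. They comprise $\varphi(q)$ complexes with edge graph $K_{q,q}$ for each $q\geq3$, and exactly $196$ others, of which $24$ have face mirrors. Up to similarity, the same list gives all finite regular polygonal complexes in $\mathbb E^4$ that are not polyhedra.
\end{theorem}

The complexes with face mirrors include the $2$-skeletons of the regular $4$-polytopes in $\mathbb E^4$ (see \cite{full}). The infinite family is easy to describe. Label the two $q$-gons by $x_i$ and $y_j$, with $i,j\in\mathbb Z_q$, and choose $d$ as in Table~\ref{t1}. One complex has all quadrangles $(x_i,y_j,x_{i+d},y_{j+d})$ as faces. The other has all $2q$-gons $(x_i,y_j,x_{i+d},y_{j\pm d},x_{i+2d},y_{j\pm2d},\ldots)$ as faces. Both have $r=4$.

\section{Complexes in hyperbolic space}\label{hyp}

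\subsection{Achiral nets}

By (\ref{cformula}), as $\ell$ runs through $(0,\infty)$, the parameter $c$ increases through $(c_*,\infty)$, where $c_*$ is as follows. Decimals are rounded.
\[
\begin{array}{l|cccccccc}
&q\text{-gon}&\text{tetr.}&\text{oct.}&\text{cube}&\text{icos.}&\text{dodec.}&\text{cuboct.}&\text{icosidod.}\\ \hline
\text{eclipsed}&\text{--}&.816&.707&.577&.526&.357&\frac12&\frac1{2\tau}\\[2pt]
\text{staggered}&\sin^2\frac\pi q&\frac12&.146&0&-\frac1{2\tau}&-\frac1{2\tau}&-.457&-.714
\end{array}
\]

We use the following part of Knapp's theorem \cite{knapp}. Let a hyperbolic triangle have angles $\pi/a$, $\pi/b'$ and $\gamma>0$, where $a\neq b'$ are integers and $\pi/\gamma$ is not an integer. If the reflections in its sides generate a discrete group, then, up to the order of the first two, its angles are
\begin{equation}\label{knapp}
(\tfrac\pi2,\tfrac\pi n,\tfrac{2\pi}n),\qquad(\tfrac\pi3,\tfrac\pi n,\tfrac{3\pi}n)\qquad\text{or}\qquad(\tfrac\pi3,\tfrac\pi7,\tfrac{2\pi}7),\qquad\text{with } n\geq7.
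\end{equation}

\begin{lemma}\label{hypachiral}
An achiral net in $\Hy$ with given star, type and parameter $c>c_*$ exists if and only if $c\in\C$, or the type is staggered and one of the following holds:
\begin{itemize}
\item[a)] $U$ is a $q$-gon with $q\geq7$ odd, and $c=\cos(2\pi/q)$;
\item[b)] $U$ is a dodecahedron and $c=\frac1{2\tau}$;
\item[c)] $U$ is an icosidodecahedron and $c=-\frac1{2\tau}$.
\end{itemize}
\end{lemma}

\begin{proof}
Lemmas~\ref{coxeter} and \ref{starry} give existence for $c\in\C$ and in case (a). In cases (b) and (c), the maps $T_i$ and $R$ have matrices over $\mathbb Z[\tau]$ in the basis $n_0,\ldots,n_3$. Passing to the vectors $n_1\pm n_0$ and $n_2\pm n_3$, we see that a Gram matrix of the staggered form, with $|M|<1$, is positive definite if
\[
(1-c)(1-M)>(A+B)^2\qquad\text{and}\qquad(1+c)(1+M)>(A-B)^2 .
\]
The Galois conjugates of $(A,B,M,c)$ are $(-\frac1{2\tau},0,\frac12,-\frac\tau2)$ in (b) and $(\frac12,-\frac1{2\tau},0,\frac\tau2)$ in (c). Both satisfy the inequalities, so the conjugate group is bounded. Since $\mathbb Z[\tau]$ embeds discretely in $\mathbb R^2$, the group $\Gamma\langle R\rangle$ is discrete; this is the usual arithmetic argument (see \cite{vin}). The stabilizer of $v$ is $[3,5]$, because that group is maximal among the finite subgroups of $O(3)$. So these two nets exist.

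Now suppose that a net exists with $c\notin\C$, and write $c=\cos\gamma$. The mirrors of $T_0,T_1,T_2$ make the angles $\pi/a$, $\pi/b'$ and $\gamma$, where $b'=2$ in the eclipsed case and $b'=b$ in the staggered case. In either case $a\neq b'$. The Gram determinant of $n_0,n_1,n_2$ is
\[
-\bigl(c+\cos(\tfrac\pi a+\tfrac\pi{b'})\bigr)\bigl(c+\cos(\tfrac\pi a-\tfrac\pi{b'})\bigr),
\]
and the last factor is positive because $c>c_*$. According as the angle sum is less than, equal to, or greater than $\pi$, the three mirrors therefore cut out a triangle on a perpendicular plane, horosphere or sphere. The reflections in the sides of this triangle generate a discrete group.

If the triangle is hyperbolic, then (\ref{knapp}) and Table~\ref{t1} leave only case (a). If it is euclidean, the crystallographic restriction gives $b'=2$ and $a=3,4$ or $6$, and then $c\in\C$.

Let the triangle be spherical. Since $c\neq0$, fact (F) applies. It gives $a\leq5$ and $c\in\{\pm\frac1{2\tau},-\frac12,-\frac1{\sqrt2},-\frac\tau2\}$. We now use $c>c_*$, the angle sum, and the last sentence of (F). No eclipsed case survives. The staggered cases that survive are (b), (c) and the three listed below.

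In each of these three we find mirrors of $\Gamma$, with unit normals $y$ and $z$, such that $|2\langle y,z\rangle|<2$ but some algebraic conjugate of $2\langle y,z\rangle$ has absolute value greater than $2$. These mirrors meet at an irrational multiple of $\pi$, which contradicts discreteness.

\smallskip\noindent
\emph{Octahedron, $c=\frac1{2\tau}$.} Take $y=T_1T_2(n_3)=\sqrt2(n_1+n_2)+n_3$ and $z=n_0$. Then $-2\langle y,z\rangle=1+\sqrt2/\tau$, which has the conjugate $1+\sqrt2\,\tau$.

\smallskip\noindent
\emph{Icosahedron, $c=\frac1{2\tau}$.} Take $y=T_0T_1T_2(n_3)=2n_0+\tau(n_1+n_2)+n_3$ and $z=n_1$. Then $2\langle y,z\rangle=2-\tau$, which has the conjugate $2+1/\tau$.

\smallskip\noindent
\emph{Icosidodecahedron, $c=-\frac12$.} Take $y=T_0T_2T_1(n_3)=2n_0+\tau(n_1+n_2)+n_3$ and $z=T_1(n_2)=n_1+n_2$. Again $2\langle y,z\rangle=2-\tau$.
\end{proof}

When the four mirrors bound a tetrahedron of finite volume, the discreteness of $\Gamma$ also falls under Felikson's computer-aided classification \cite{fel}. The proof above does not depend on it.

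\subsection{Alternating nets}

An alternating net has edges of both twists $\pm\theta$, so we may assume that $0<\theta<\pi/3$. The group $[3,3]^*$ has three mutually perpendicular mirrors. Consider these mirrors at $v$ and at $w$, with unit normals pointing away from the edge. Each normal has a component of length $1/\sqrt3$ along the edge. The negatives of the inner products between the normals at $v$ and those at $w$ are therefore
\begin{equation}\label{ck}
c_k=\tfrac13\cosh\ell-\tfrac23\cos(\theta+2\pi k/3)\qquad(k=0,1,2).
\end{equation}

\begin{lemma}\label{hypalt}
An alternating net in $\Hy$ with edge length $\ell$ and twist $\theta\in(0,\pi/3)$ exists if and only if $c_0,c_1,c_2\in\C$.
\end{lemma}

\begin{proof}
Suppose that the condition holds. Then (P) applies to the six half-spaces that contain $vw$ and are bounded by these mirrors. They are permuted by the group of order $6$ generated by $S_{2\pi/3}$ and a half-turn $R$ interchanging the two stars. The extension of the reflection group by this group is discrete. As in Lemma~\ref{coxeter}, its stabilizer of $v$ is generated by $S_{2\pi/3}$ and the three reflections at $v$, so it is $[3,3]^*$. Hence the net exists.

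Conversely, let $\N$ be alternating, and let $\Lambda$ be the line through $v$ and $w$. No mirror of a plane reflection in $H$ contains $\Lambda$. Call a point of $\Lambda$ \emph{marked} if it lies on a mirror. If this mirror is not perpendicular to $\Lambda$, the stabilizer of the point is irreducible, contains a plane reflection, and has a $3$-fold axis lying in no mirror. It is then $[3,3]^*$ and contains a point reflection. So every marked point is fixed by an improper symmetry that reverses $\Lambda$.

It follows that the consecutive marked points $v=x_0,x_1,\ldots,x_n=w$ are equally spaced, and that $x_{i-1}$ and $x_{i+1}$ are equivalent under $H$. The midpoint of $vw$ is not marked, because no improper symmetry stabilizes an edge. Hence $n$ is odd, and $x_1$ is equivalent to $w$.

The open segment $x_0x_1$ lies in a chamber of the group generated by all plane reflections in $H$. The six mirrors through $x_0$ and $x_1$ are walls of this chamber. By (P), the numbers $c_k'$ given by (\ref{ck}), for the length $\ell/n$ and the appropriate angle, lie in $\C$. If $n=1$, we are done.

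Let $n\geq3$. The numbers $c_k'$ are non-negative, and their sum is $\cosh(\ell/n)>1$. By (\ref{ck}), the largest exceeds the smallest by at least $1$, and by exactly $1$ if two of them coincide. So at most one of them vanishes. The middle one is then at least $\frac12$ and the largest at least $1$, whence $\cosh(\ell/n)\geq\frac32$. This gives $\cosh\ell\geq\cosh(3\ell/n)\geq9$. Thus all $c_k$ exceed $1$ and lie in $\C$.
\end{proof}

The exceptional nets of Lemma~\ref{hypachiral} have neither octahedral nor cubical stars. So Lemma~\ref{coxeter} decides in every case whether the extra complex exists, and we obtain our final result.

\begin{theorem}\label{hyper}
Up to congruence, the regular polygonal complexes in $\Hy$ with $r\geq3$ and an improper symmetry are precisely the complexes that Theorem~\ref{count} and Lemma~\ref{coxeter} assign to the nets of Lemmas~\ref{hypachiral} and \ref{hypalt}, other than those of Lemma~\ref{mirror}(c). They include all regular complexes with $r\geq3$ whose faces are planar, skew or finite. Every other regular complex with $r\geq3$ has infinite helical faces, and either arises from Lemma~\ref{mirror}(c) on a net of Lemma~\ref{hypachiral} or has a chiral net.
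\end{theorem}

\begin{proof}
By Lemmas~\ref{simple} and \ref{mirror}, the group $G$ is proper exactly when the complex arises from Lemma~\ref{mirror}(c) or has a chiral net. On a chiral net, the torsion $\omega\equiv\theta$ is neither $0$ nor $\pi$. So the faces are helical in both cases. A helical face is shifted along itself by a proper isometry. If the face were finite, this isometry would be a rotation of $\Hy$ and the face would be planar.
\end{proof}

In the terminology of \cite{ps1}, mirror vector $(1,2)$ means that $G$ is simply flag-transitive, $R_0$ is a half-turn and $R_1$ is a plane reflection. Such complexes have an improper symmetry, as do those with face mirrors. Theorem~\ref{hyper} therefore covers both classes.

What remains open is the list of chiral nets in $\Hy$. For a Platonic star, such a net exists exactly when the Kleinian group $\langle W^+,R\rangle$ is discrete with vertex stabilizer $W^+$. We have not determined the pairs $(\ell,\theta)$ for which this happens; related bounds on the distances between fixed points of polyhedral groups are surveyed in \cite[\S9.4]{martin}. Whenever the net exists, Lemma~\ref{simple} gives all of its complexes.

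\begin{thebibliography}{99}\small
\bibitem{abm} J.~L.~Arocha, J.~Bracho and L.~Montejano, Regular projective polyhedra with planar faces, I, \emph{Aequationes Math.} 59 (2000), 55--73.
\bibitem{cs} J.~H.~Conway and D.~A.~Smith, \emph{On Quaternions and Octonions}, A~K~Peters, 2003.
\bibitem{cox} H.~S.~M.~Coxeter, \emph{Regular Polytopes}, 3rd edition, Dover, 1973.
\bibitem{doy} O.~Delgado-Friedrichs, M.~O'Keeffe and O.~M.~Yaghi, Three-periodic nets and tilings: regular and quasiregular nets, \emph{Acta Cryst.} A59 (2003), 22--27.
\bibitem{dress} A.~W.~M.~Dress, A combinatorial theory of Gr\"unbaum's new regular polyhedra, I and II, \emph{Aequationes Math.} 23 (1981), 252--265, and 29 (1985), 222--243.
\bibitem{fel} A.~Felikson, Coxeter decompositions of hyperbolic tetrahedra, arXiv:math/0212010.
\bibitem{gr} B.~Gr\"unbaum, Regular polyhedra---old and new, \emph{Aequationes Math.} 16 (1977), 1--20.
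\bibitem{kk} E.~Klimenko and N.~Kopteva, Two-generator Kleinian orbifolds, arXiv:math/0606066.
\bibitem{knapp} A.~W.~Knapp, Doubly generated Fuchsian groups, \emph{Michigan Math. J.} 15 (1968), 289--304.
\bibitem{martin} G.~J.~Martin, The geometry and arithmetic of Kleinian groups, arXiv:1311.2636.
\bibitem{full} P.~McMullen, Regular polytopes of full rank, \emph{Discrete Comput. Geom.} 32 (2004), 1--35.
\bibitem{four} P.~McMullen, Four-dimensional regular polyhedra, \emph{Discrete Comput. Geom.} 38 (2007), 355--387.
\bibitem{mon} A.~Montero, Regular polyhedra in the 3-torus, arXiv:1604.06499.
\bibitem{ps1} D.~Pellicer and E.~Schulte, Regular polygonal complexes in space, I, \emph{Trans. Amer. Math. Soc.} 362 (2010), 6679--6714.
\bibitem{ps2} D.~Pellicer and E.~Schulte, Regular polygonal complexes in space, II, \emph{Trans. Amer. Math. Soc.} 365 (2013), 2031--2061.
\bibitem{ps3} D.~Pellicer and E.~Schulte, Polygonal complexes and graphs for crystallographic groups, arXiv:1310.4905.
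\bibitem{nets} E.~Schulte, Polyhedra, complexes, nets and symmetry, arXiv:1403.0045.
\bibitem{ranks} E.~Schulte, Regular polygonal complexes of higher ranks in $\mathbb E^3$, arXiv:1403.0251.
\bibitem{vin} E.~B.~Vinberg, Hyperbolic reflection groups, \emph{Russian Math. Surveys} 40 (1985), 31--75.
\end{thebibliography}

\end{document}
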